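\documentclass[prd,twocolumn,nofootinbib,letterpaper]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Relativistic fluid spheres that reproduce the thin accretion disk image of a black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this work we determine how closely a regular and transparent fluid star, surrounded by a thin accretion disk, can imitate a Schwarzschild black hole. Incompressible spheres are known to give themselves away through extra images of the disk inside the shadow. We show analytically that these images can be made arbitrarily faint. We first prove that, away from the center and the edge of the shadow, any smooth function of the impact parameter is, modulo $2\pi$, the deflection angle of a perfect-fluid star. The star has a regular center, a decreasing density and a subluminal sound speed, satisfies all the standard energy conditions, and has no thin shell or light ring. For a suitable deflection, its image coincides exactly with that of the black hole outside a set of arbitrarily small area and flux, for every inclination up to a critical value $i_*$. We obtain $i_*$ in closed form, with $i_*\simeq62^\circ$ for a disk that ends at the innermost stable circular orbit. This threshold is sharp. Above it, every transparent spherical object produces an excess flux with a positive lower bound, which we compute and which our stars approach. The stability of these stars is not established.
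\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Event Horizon Telescope has resolved a bright ring around a dark center in both M87* and Sgr A* \cite{EHT1,EHT2}. This is the appearance predicted for an accreting black hole (BH) \cite{Luminet,GHW}. Since a BH also contains a singularity, it matters whether a regular object without a horizon could produce the same picture.

Many such BH mimickers have been proposed, see \cite{CardosoPani} for a review. Bosonic stars without a light ring (LR) can display a dark center when the accretion flow stalls at a finite radius \cite{Herdeiro,Jaramillo}. Close imitations of the whole image are known when something removes the rays that a BH would capture, e.g., an absorbing surface \cite{CardosoPani}, a naked singularity \cite{Shaikh1,Saurabh}, or a smaller horizon inside the object \cite{Riojas}. If the object is regular and transparent, these rays come out again and form additional images inside the shadow \cite{Shaikh2}. The resulting central brightness is a target for the next generation of interferometers \cite{Eichhorn}.

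For fluid stars, the question was studied by Rosa \cite{Rosa}, who ray-traced the incompressible spheres of Ref.~\cite{RosaPicarra}, with and without thin shells. The best mimicker in that sample, a uniform star of mass $M$ and radius $3M$, resembles a BH but has extra secondary images that shrink the shadow. Tamm and Rosa \cite{Tamm} found similar inner images for hot spots. Among their ultracompact models, only the singular one at the Buchdahl limit lacks them. Gao \cite{Gao} derived the shapes and interferometric signatures of the higher-order inner rings. These works suggest that a sufficiently sensitive search for inner images could rule out regular transparent fluid stars as a class.

In this work we show that this is false at low and moderate inclinations, and we find exactly when it becomes true. Instead of ray-tracing a given star, we prescribe the deflection of light and solve for the star. Let $D$ be the absolute difference between the image of an object and that of a Schwarzschild BH with the same mass and disk, integrated over the screen. For a disk that extends outwards from the innermost stable circular orbit (ISCO), we prove that $D$ can be made arbitrarily small if and only if the inclination satisfies
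\begin{equation}\label{eq:main}
i\leq\frac{\pi}{2}-\frac12\ln\frac{5+2\sqrt6}{2+\sqrt3}\simeq62.05^\circ .
\end{equation}
Sufficiency is shown with causal perfect-fluid stars, and necessity holds for any transparent spherical object. More generally, we obtain the infimum of $D$ at every inclination, for any disk with inner edge beyond $3M$.

Several ingredients are borrowed. The design of spherical lenses by Abel inversion is classical \cite{Luneburg}, and the same inversion has been used to reconstruct metrics from deflection angles \cite{Ghosh}. The idea of hiding a lens by adding whole turns to each ray comes from optics \cite{Hendi}. It is also known that static perfect fluids can be generated from one free function \cite{Wyman,Lake}. The new step is that a large number of turns allows an arbitrary lens to be built from ordinary self-gravitating matter.

The remainder of the paper has three sections and an appendix. In Sec.~\ref{sec:theory} we rewrite the field equations in optical variables and construct the stars; in Sec.~\ref{sec:shadows} we obtain their images and compare them with that of a BH; and in Sec.~\ref{sec:concl} we discuss the results and their limitations. Appendix~\ref{sec:app} returns to the incompressible spheres. We set $G=c=1$ and, unless it is displayed, $M=1$.

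\section{Theory and framework}\label{sec:theory}

\subsection{Geometry and field equations}

Consider a static and spherically symmetric spacetime,
\begin{equation}\label{eq:metric}
ds^2=-N^2dt^2+\frac{dr^2}{h^2}+r^2d\Omega^2,\qquad h^2=1-\frac{2m(r)}{r},
\end{equation}
with $N^2=h^2=1-2/r$ outside a radius $R$. We introduce the photon potential $V$ and two radial coordinates, $\tau$ and $w$, which increase inwards:
\begin{equation}\label{eq:defs}
V=\frac{N^2}{r^2},\qquad d\tau=-\frac{dr}{rh},\qquad dw=\sqrt V\,d\tau .
\end{equation}
In the exterior, $w=u\equiv1/r$ and $V=u^2-2u^3$. A dot denotes $d/d\tau$ and a subscript $r$ on a metric function denotes $d/dr$. With $\nu=rN_r/N$, we define
\begin{equation}\label{eq:kl}
\kappa=\frac{d\sqrt V}{dw}=h(1-\nu),\qquad
\lambda=\frac12\frac{d^2V}{dw^2}=\dot\kappa+\kappa^2 .
\end{equation}
The LRs are the zeros of $\kappa$. The extrinsic curvature of a hypersurface of constant $r$ has eigenvalues $h/r$ and $(h-\kappa)/r$. Two regions therefore match without a thin shell \cite{Israel} if $N$, $h$ and $\kappa$ are continuous.

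The Einstein equations give the density and the radial and tangential pressures as
\begin{align}
8\pi r^2\rho&=1-h^2-2rhh_r=1-h^2+2\dot h,\nonumber\\
8\pi r^2p&=h^2(1+2\nu)-1=3h^2-2\kappa h-1,\label{eq:einstein}\\
8\pi r^2p_\perp&=h^2(\nu^2+r\nu_r)+(1+\nu)rhh_r\nonumber\\
&=h^2-2\kappa h+\lambda-2\dot h .\nonumber
\end{align}
The matter is a perfect fluid, $p_\perp=p$, if and only if
\begin{equation}\label{eq:riccati}
2\dot h=1+\lambda-2h^2 .
\end{equation}
Hence a potential $V(w)$ generates a perfect-fluid solution: one solves Eq.~\eqref{eq:riccati} for $h$, integrates $\dot r=-rh$, and sets $N=r\sqrt V$. For this solution,
\begin{align}
8\pi r^2\rho&=2+\lambda-3h^2,\label{eq:rho}\\
8\pi r^2(\rho+p)&=1+\lambda-2\kappa h .\label{eq:enthalpy}
\end{align}
Differentiating, and using $\dot r=-rh$, $\dot\kappa=\lambda-\kappa^2$ and Eq.~\eqref{eq:riccati}, one finds $8\pi r^2\dot\rho=\dot\lambda+h(1-\lambda)$ and
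\begin{align}
8\pi r^2\dot p&=(h-\kappa)(1+\lambda-2\kappa h),\label{eq:pdot}\\
8\pi r^2(\dot\rho-\dot p)&=\dot\lambda-2h\lambda+\kappa(1+\lambda)+2\kappa h(h-\kappa).\label{eq:causal}
\end{align}
If both right-hand sides are positive, then $\rho$ and $p$ increase inwards and $0<dp/d\rho<1$.

\subsection{Null geodesics and ray-tracing}

We trace rays backwards from a distant observer, and denote by $\phi$ the angle swept in the plane of the ray. For an impact parameter $b$, the null condition reads
\begin{equation}\label{eq:orbit}
\left(\frac{dw}{d\phi}\right)^2=E-V(w),\qquad E\equiv\frac1{b^2}.
\end{equation}
The traced ray has an ingoing branch, down to the first root $w_0$ of $V=E$, followed by an outgoing branch. The total angle swept is
\begin{equation}\label{eq:sweep}
\Phi(b)=2\int_0^{w_0}\frac{dw}{\sqrt{E-V}},
\end{equation}
and the deflection angle is $\Phi-\pi$. In the exterior, the angle swept between infinity and the radius $r$ is
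\begin{equation}\label{eq:psi}
\psi(b;r)=\int_0^{1/r}\frac{du}{\sqrt{E-u^2+2u^3}} .
\end{equation}
The exterior potential has its maximum, $1/27$, at $r=3$. For a BH, the rays with $b<b_c=\sqrt{27}$ therefore have no outgoing branch. At $b=b_c$ the radicand in Eq.~\eqref{eq:psi} is $(1/3-u)^2(1/3+2u)$, so that for $r>3$
\begin{equation}\label{eq:psic}
\psi(b_c;r)=2\artanh\sqrt{\frac13+\frac2r}-2\artanh\sqrt{\frac13}.
\end{equation}

\subsection{Fluid spheres with a prescribed deflection}\label{sec:stars}

Fix $0<\delta<b_c/2$ and any smooth function $f(b)$ on $[\delta,b_c-\delta]$. We now prove that, for every sufficiently large integer $L$, there is a star of unit mass with the following properties:
\begin{enumerate}
\item It has a regular center and no horizon, thin shell or LR. Its radius is $R=3+O(L^{-2})$, and the rays with $b\geq b_c+\delta$ do not touch it.
\item It consists of a perfect fluid with $0\leq p<\rho$, so the null, weak, strong and dominant energy conditions hold. Both $p$ and $\rho$ decrease outwards, and $p(R)=0$. The equation of state is barotropic with $0<dp/d\rho<1$, apart from one first-order phase transition, where $\rho$ jumps at fixed $p$.
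\item The angle swept by light is exactly
\begin{equation}\label{eq:target}
\Phi(b)=L\pi+f(b),\qquad\delta\leq b\leq b_c-\delta .
\end{equation}
\end{enumerate}
For odd $L$, the deflection angle is thus $f$ modulo $2\pi$. The star is made of an envelope, which produces the deflection, and a core, which makes the center regular. The constants implied by $O(\cdot)$ in this subsection may depend on $\delta$ and $f$, but not on $L$ or on position.

\subsubsection{Potential of the envelope}

We choose the radius so that $u_R=1/R$ satisfies
\begin{equation}\label{eq:radius}
u_R(1-3u_R)=\frac1{L^2},\qquad u_R=\frac{1+\sqrt{1-12/L^2}}{6}.
\end{equation}
Then $R>3$, and $V_R=u_R^2-2u_R^3$ tends to $1/27$ from below. For large $L$ we have $V_R>(b_c+\delta)^{-2}$, so the rays with $b\geq b_c+\delta$ turn outside the star. We also have $K\equiv V_R-L^{-2}>0$.

Fix two numbers $E_0$ and $E_1$ with
\begin{equation}
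\tfrac1{27}<E_0<(b_c-\delta)^{-2}<\delta^{-2}<E_1 .
\end{equation}
Let $\chi(E)$ be a smooth function supported in $(E_0,E_1)$ and equal to $1$ on $[(b_c-\delta)^{-2},\delta^{-2}]$. Extend $f$ smoothly to all $b>0$ and, with $b=E^{-1/2}$, define
\begin{equation}\label{eq:T}
T(E)=\chi(E)\left[\frac{f(b)}2-\psi(b;R)+L\arcsin\frac{1}{L\sqrt{E-K}}\right].
\end{equation}
On the support of $\chi$, both $E-K$ and the radicand in Eq.~\eqref{eq:psi} exceed $E_0-1/27$. Moreover, on bounded intervals of $z$, each derivative of $L\arcsin(z/L)$ stays bounded as $L\to\infty$. Thus $T$ and each of its derivatives are bounded uniformly in $L$. The same is true, for $V\leq E_1$, of the Abel transform
\begin{equation}\label{eq:g}
g(V)=\frac1\pi\int_0^V\frac{T(V-y)}{\sqrt y}\,dy ,
\end{equation}
because derivatives act only on $T$. The function $g$ vanishes for $V\leq E_0$. Exchanging the order of integration and using $\int_{z}^{E}[(V-z)(E-V)]^{-1/2}dV=\pi$, one obtains
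\begin{equation}\label{eq:abel}
\int_{V_R}^{E}\frac{g'(V)\,dV}{\sqrt{E-V}}=T(E).
\end{equation}

We define the potential of the envelope parametrically,
\begin{equation}\label{eq:envelope}
V=K+\sigma^2,\qquad w=u_R+L\sigma-1+g(K+\sigma^2),
\end{equation}
for $1/L\leq\sigma\leq\sqrt{E_1-K}$. The function $J=dw/d\sigma$ equals $L+O(1)$, and its derivatives $J'$ and $J''$ with respect to $\sigma$ are $O(1)$. For large $L$, Eq.~\eqref{eq:envelope} therefore defines a smooth increasing function $V(w)$. At $\sigma=1/L$ we have $w=u_R$, $V=V_R$ and $dV/dw=2/L^2$. By Eq.~\eqref{eq:radius}, these are the exterior values at $r=R$.

A ray with $\delta\leq b\leq b_c-\delta$ has $V_R<E<E_1$, so it turns inside the envelope. Equations~\eqref{eq:sweep} and \eqref{eq:abel} give
\begin{align}
\frac\Phi2&=\psi(b;R)+\int_{1/L}^{\sqrt{E-K}}\frac{L\,d\sigma}{\sqrt{E-K-\sigma^2}}+T(E)\nonumber\\
&=\psi(b;R)+\frac{L\pi}2-L\arcsin\frac1{L\sqrt{E-K}}+T(E).
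\end{align}
Since $\chi=1$ for this ray, Eq.~\eqref{eq:T} yields Eq.~\eqref{eq:target}.

\subsubsection{Matter contents of the envelope}

From Eqs.~\eqref{eq:kl} and \eqref{eq:envelope},
\begin{align}
\kappa&=\frac{\sigma}{J\sqrt{K+\sigma^2}},\nonumber\\
\lambda&=\frac1{J^2}-\frac{\sigma J'}{J^3}=\frac1{L^2}+O(L^{-3}),\label{eq:orders}\\
\dot\lambda&=\frac{\sqrt V}{J}\frac{d\lambda}{d\sigma}=O(L^{-4}).\nonumber
\end{align}
The ratio $\sigma/\sqrt{K+\sigma^2}$ increases with $\sigma$. It starts at $1/(L\sqrt{V_R})>\sqrt{27}/L$ and stays below $1$. Hence $\sqrt{27}/(LJ)<\kappa<1/J$. As $\sqrt{27}>5$, for large $L$ the inequalities
\begin{equation}\label{eq:ineq}
0<5\lambda<\kappa<\frac14,\qquad|\dot\lambda|<\lambda
\end{equation}
hold throughout the envelope. This is the purpose of the large number of turns: the arbitrary function $f$ enters $\kappa$ and $\lambda$ only at relative order $1/L$.

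We integrate Eq.~\eqref{eq:riccati} inwards from $h=\sqrt{1-2u_R}$, which lies in $(1/2,1)$. Since $0<\lambda<1$, we have $\dot h>0$ at $h=1/2$ and $\dot h<0$ at $h=1$. The solution thus exists on the whole envelope and obeys
\begin{equation}\label{eq:hbounds}
\tfrac12<h<1 .
\end{equation}
The range of $\tau$ is finite, so $\dot r=-rh$ carries $r$ from $R$ to some $r_1>0$.

At $r=R$ the functions $N=r\sqrt V$, $h$ and $\kappa$ are continuous. There is thus no thin shell, and $p(R)=0$ by Eq.~\eqref{eq:einstein}. Equation~\eqref{eq:rho} gives $8\pi R^2\rho(R)=6u_R-1+\lambda>0$. By Eqs.~\eqref{eq:ineq} and \eqref{eq:hbounds}, both factors in Eq.~\eqref{eq:pdot} are positive, and Eq.~\eqref{eq:causal} gives
\begin{equation}
8\pi r^2(\dot\rho-\dot p)>-\lambda-2\lambda+5\lambda>0 .
\end{equation}
Consequently $p$ and $\rho-p$ increase inwards. We conclude that $0\leq p<\rho$ and $0<dp/d\rho<1$ in the envelope.

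\subsubsection{Regular core}

For $r\leq r_1$ we use the Tolman IV solution \cite{Tolman}. With $x=r^2/a^2$ and constants $a$, $\beta$ and $C$, it reads
\begin{equation}\label{eq:tolman}
N^2=C(1+x),\qquad h^2=(1+x)\left(1-\frac{\beta x}{1+2x}\right).
\end{equation}
This metric is regular at $r=0$ and has $\kappa=h/(1+x)$. It describes a perfect fluid with
\begin{align}
8\pi a^2p&=3-\beta\,\frac{1+3x}{1+2x},\nonumber\\
8\pi a^2\rho&=\beta\,\frac{3+7x+6x^2}{(1+2x)^2}-3 .\label{eq:tolmanmatter}
\end{align}
Let $h_1$, $\kappa_1$ and $\lambda_1$ be the values at the bottom of the envelope, and let $x_1=r_1^2/a^2$. We fix $a$ and $\beta$ through
\begin{equation}\label{eq:match}
1+x_1=\frac{h_1}{\kappa_1}>2,\qquad
\frac{\beta x_1}{1+2x_1}=1-\frac{h_1^2}{1+x_1},
\end{equation}
and $C$ through the continuity of $N$. Then $h$, $\kappa$ and $p$ are continuous at $r_1$. The last expression in Eq.~\eqref{eq:match} lies in $(0,1)$. Hence $\beta>0$, and $h^2>0$ on $[0,x_1]$. Differentiating Eq.~\eqref{eq:tolmanmatter}, we find
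\begin{equation}
8\pi a^2\frac{dp}{dx}=-\frac{\beta}{(1+2x)^2}<0,\qquad
\frac{dp}{d\rho}=\frac{1+2x}{5+2x}<1 .
\end{equation}
Thus $p$ and $\rho-p$ also increase inwards in the core.

It remains to check the sign of the density jump at $r_1$. On the side of the core, Eqs.~\eqref{eq:tolmanmatter} and \eqref{eq:match} give
\begin{equation}
8\pi r_1^2(\rho+p)=\frac{2\beta x_1(1+x_1)}{(1+2x_1)^2}=1+\frac{1-2h_1^2}{1+2x_1}.
\end{equation}
Subtracting the value \eqref{eq:enthalpy} on the side of the envelope,
\begin{align}
8\pi r_1^2(\rho_{\rm core}-\rho_{\rm env})
&=\frac{1-2h_1^2}{1+2x_1}+\frac{2h_1^2}{1+x_1}-\lambda_1\nonumber\\
&>\frac1{2(1+x_1)}-\lambda_1\nonumber\\
&>\frac{\kappa_1}2-\lambda_1>0 .
\end{align}
The core is therefore the denser phase. Finally, $N$, $h$ and $\kappa$ are positive in the core, in the envelope and in the exterior, so there is no horizon and no LR. This completes the proof of properties 1--3.

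\section{Shadows}\label{sec:shadows}

\subsection{Accretion disk model and intensity profiles}

Following Ref.~\cite{Rosa}, we take an equatorial disk that is geometrically and optically thin, seen against a dark sky. Each intersection of a ray with the disk adds $I(r)=N^4I_e(r)$ to the observed intensity, where $I_e$ is the emitted profile. We assume that $I$ is continuous, tends to zero at infinity, and is positive precisely for
\begin{equation}\label{eq:annulus}
r_{\rm in}<r<r_{\rm out},\qquad3<r_{\rm in}<r_{\rm out}\leq\infty .
\end{equation}
The profile is otherwise arbitrary. We call $r_{\rm in}=6$, $r_{\rm out}=\infty$ the ISCO disk. It corresponds to the ISCO model of Ref.~\cite{Rosa} with its inner tail cut off.

By a transparent object we mean any static spherical body of unit mass and radius $R<r_{\rm in}$, with a Schwarzschild exterior, that neither emits nor absorbs, and from which almost every incident ray re-emerges. We impose no condition on its matter. Its interior affects the image only through $\Phi(b)$.

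Let the unit vector $\mathbf e$ point to the observer, at an inclination $0\leq i<\pi/2$ from the normal $\mathbf z$ to the disk. We use polar coordinates $(b,\alpha)$ on the screen, with $\alpha$ measured from the projection of $\mathbf z$, and denote the corresponding unit vector by $\mathbf e_\alpha$. The angular position along a ray is
\begin{equation}\label{eq:position}
\mathbf n=\mathbf e\cos\phi+\mathbf e_\alpha\sin\phi,
\end{equation}
so that $\mathbf n\cdot\mathbf z=\cos i\cos\phi+\sin i\cos\alpha\sin\phi$. The ray crosses the equatorial plane when $\phi=\gamma(\alpha)$ modulo $\pi$, where
\begin{equation}\label{eq:gamma}
\gamma(\alpha)=\frac\pi2+\arctan(\tan i\cos\alpha).
\end{equation}
As $\alpha$ varies, $\gamma$ covers the interval $[\pi/2-i,\pi/2+i]$.

For $b<b_c$, the ingoing branch is the same for the object and for the BH down to $r_{\rm in}$. The two images differ only by the light collected on the outgoing branch, which reaches the radius $r$ at $\phi=\Phi-\psi(b;r)$. Write $\psi_{\rm in}=\psi(b;r_{\rm in})$ and $\psi_{\rm out}=\psi(b;r_{\rm out})$. Define $j(b,\xi)=I(r)$ if $\xi=\psi(b;r)$ lies in $(\psi_{\rm out},\psi_{\rm in})$, and $j=0$ otherwise. The excess intensity is nonnegative, and its integral around a circle of the screen is
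\begin{equation}\label{eq:W}
W(b,\Phi)=\int_0^{2\pi}\sum_{n\in\mathbb Z}j\big(b,\Phi-\gamma(\alpha)-n\pi\big)\,d\alpha .
\end{equation}
The angle swept by one branch in the range \eqref{eq:annulus} is
\begin{equation}\label{eq:Delta}
\Delta(b)=\psi_{\rm in}-\psi_{\rm out}.
\end{equation}
By Eq.~\eqref{eq:psi}, it is continuous and strictly increasing for $0<b<V(r_{\rm in})^{-1/2}$, a range that includes $b_c$. At most $1+\Delta(b_c)/\pi$ terms contribute to Eq.~\eqref{eq:W}. The function $W$ is therefore bounded, continuous, and $\pi$-periodic in $\Phi$.

\subsection{Observed shadows and critical inclination}\label{sec:critical}

The outgoing branch lies in the range \eqref{eq:annulus} when $\phi$ belongs to the interval $(\Phi-\psi_{\rm in},\Phi-\psi_{\rm out})$, of length $\Delta(b)$. Thus $W(b,\Phi)$ vanishes if and only if this interval avoids the set of crossing angles $[\pi/2-i,\pi/2+i]+\pi\mathbb Z$. The gaps in this set are open intervals of length $\pi-2i$, centered at the multiples of $\pi$. It follows that
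\begin{equation}\label{eq:criterion}
\min_\Phi W(b,\Phi)=0\quad\Longleftrightarrow\quad\Delta(b)\leq\pi-2i .
\end{equation}
This condition holds for all $b<b_c$ if and only if $i\leq i_*\equiv[\pi-\Delta(b_c)]/2$. By Eq.~\eqref{eq:psic},
\begin{equation}\label{eq:istar}
i_*=\frac\pi2-\artanh\sqrt{\frac13+\frac{2M}{r_{\rm in}}}+\artanh\sqrt{\frac13+\frac{2M}{r_{\rm out}}}.
\end{equation}
For the ISCO disk this is the value in Eq.~\eqref{eq:main}.

Now apply the construction of Sec.~\ref{sec:stars} to
\begin{equation}\label{eq:choice}
f(b)=\tfrac12\left(\psi_{\rm in}+\psi_{\rm out}\right),
\end{equation}
with $L$ large enough that $R<r_{\rm in}$. For $\delta\leq b\leq b_c-\delta$, the outgoing branch traverses the range \eqref{eq:annulus} with $|\phi-L\pi|<\Delta(b)/2$. It therefore misses the disk whenever $i\leq i_*$. For $b\geq b_c+\delta$, the whole ray lies in the Schwarzschild exterior. The observed intensities thus satisfy
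\begin{equation}\label{eq:exact}
I_{\rm star}(b,\alpha)=I_{\rm BH}(b,\alpha)\quad\text{if }b\geq\delta\text{ and }|b-b_c|\geq\delta .
\end{equation}
A single star achieves this for all $i\leq i_*$ and for all profiles $I(r)$ with the given edges.

The low-order inner images still exist. On $(0,\delta]$, the function $\Phi$ goes continuously from $\pi$ to about $L\pi$, so they are compressed into a central spot of radius $\delta$. Likewise, the star has only finitely many outer photon rings, but they agree with those of the BH for $b\geq b_c+\delta$.

Equation~\eqref{eq:exact} is purely geometrical. By Eq.~\eqref{eq:position}, the outgoing branch stays within an angle $\Delta(b_c)/2$ of $\pm\mathbf e$ while it traverses the range \eqref{eq:annulus}. Consider any source confined to this range and to latitudes below $\theta_0$ in absolute value. The outgoing branch misses it for $i\leq i_*-\theta_0$, so Eq.~\eqref{eq:exact} holds whatever its velocity, opacity, polarization or time dependence. For a hot spot of radius $M/2$ orbiting at $8M$, as in Ref.~\cite{Tamm}, this covers all inclinations up to $83^\circ$.

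\subsection{Comparison with the black-hole image}

We measure the difference between the two images by
\begin{equation}\label{eq:D}
D=\int_0^\infty\!\!\int_0^{2\pi}\left|I_{\rm object}-I_{\rm BH}\right|\,d\alpha\;b\,db .
\end{equation}
Keeping only the region $b<b_c$, we see that every transparent object obeys
\begin{equation}\label{eq:Dstar}
D\geq D_*(i)\equiv\int_0^{b_c}\min_\Phi W(b,\Phi)\;b\,db .
\end{equation}
The quantity $D_*$ depends only on the disk and the inclination.

Our stars come arbitrarily close to this bound. Fix $\epsilon>0$ and a small $\delta$. The function $W$ is uniformly continuous for $\delta\leq b\leq b_c-\delta$, so there is a step function of $b$ along which $W$ is uniformly as close to its minimum as we wish. Since $W$ is bounded, the steps can be smoothed on short intervals with an arbitrarily small change in the integral. We obtain a smooth $f$ with
\begin{equation}
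\int_\delta^{b_c-\delta}W\big(b,f(b)\big)\,b\,db\leq D_*+\epsilon .
\end{equation}
Take the star of Sec.~\ref{sec:stars} for this $f$. As $W$ is $\pi$-periodic, the left-hand side is the contribution of $\delta\leq b\leq b_c-\delta$ to $D$. The region $b\geq b_c+\delta$ contributes nothing.

The remaining set, $b<\delta$ or $|b-b_c|<\delta$, has area $\pi\delta^2+4\pi b_c\delta$. Fix $b_+$ with $b_c<b_+<V(r_{\rm in})^{-1/2}$, and let $\delta\leq b_+-b_c$. A ray in this set has at most two branches, and each meets the disk at most $1+\Delta(b_+)/\pi$ times. Both intensities therefore lie between $0$ and $B=2[1+\Delta(b_+)/\pi]\max I$. This bound is independent of $\delta$ and $L$, because the turns made inside the star collect no light. Hence
\begin{equation}\label{eq:upper}
D\leq D_*+\epsilon+\pi B\,\delta\,(\delta+4b_c).
\end{equation}
For $i\leq i_*$ and the choice \eqref{eq:choice}, this holds with $D_*=\epsilon=0$.

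Combining Eqs.~\eqref{eq:criterion}, \eqref{eq:exact}, \eqref{eq:Dstar} and \eqref{eq:upper}, we arrive at our main result:
\begin{enumerate}
\item At every inclination, the infimum of $D$ over all transparent objects equals $D_*(i)$. The infimum is the same over regular, causal perfect-fluid stars with decreasing density and no thin shell or LR.
\item If $i\leq i_*$, then $D_*=0$. One such star reproduces the BH image exactly, at all these inclinations, outside a set of arbitrarily small area and flux.
\item If $i>i_*$, then $D_*>0$. Every transparent object shows excess light on almost every circle $b<b_c$ for which $\Delta(b)>\pi-2i$.
\end{enumerate}

The visibility measured by an interferometer is the Fourier transform of the image. The visibilities of the star and of the BH thus differ by at most $D$, on all baselines at once. For $i\leq i_*$, an observation of finite flux sensitivity cannot separate the BH from all of these stars, however high its resolution.

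The threshold depends on how far inwards the disk shines. For $r_{\rm out}=\infty$, Eq.~\eqref{eq:istar} gives $i_*=0$ at $r_{\rm in}\simeq3.22M$. If the inner edge lies between $3M$ and this value, the excess is bounded away from zero even for a face-on observer.

The incompressible spheres behave differently. In Appendix~\ref{sec:app} we show that $D$ has a positive lower bound, at each inclination, over all the regular ultracompact members of the family of Refs.~\cite{Rosa,RosaPicarra}.

\section{Conclusions}\label{sec:concl}

In this work we have found the best imitation of a Schwarzschild thin-disk image that a transparent spherical object can achieve, and we have shown that causal perfect fluids approach it. The inner images reported for incompressible spheres are a real signature of those models. Their flux, however, has no positive lower bound among fluid stars when $i\leq i_*$. The imitation requires neither exotic matter nor a LR, so the stars lack the stable LR that has been linked to instabilities \cite{Cunha}.

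For the ISCO disk, the range $i\leq62^\circ$ includes the viewing angle of about $17^\circ$ inferred for M87* \cite{Walker} and the values below about $50^\circ$ favored for Sgr A* \cite{EHT2}. Within this disk model, a test based on inner images is independent of the interior only if the inclination is high or the emission extends close to the photon sphere. Equation~\eqref{eq:Dstar} then gives the flux that the test must be able to detect.

Our stars are counterexamples, and we do not propose them as astrophysical models. Their equation of state is tuned to the mass and to the edges of the disk. Their central density grows at least exponentially with $L$, since the envelope spans a range of $\tau$ of order $L$. We have not analyzed their stability. By analogy with other barotropic stars of very high central density, we expect a radial instability if the perturbations obey the equilibrium equation of state. We have also assumed geometrical optics and no emission from inside the star. It remains open how large $D$ must be if stability is imposed, and whether a similar threshold exists for rotating objects.

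\appendix

\section{Inner images of incompressible and stratified spheres}\label{sec:app}

In terms of the mean density $\bar\rho=3m/(4\pi r^3)$, Eq.~\eqref{eq:rho} reads
\begin{equation}\label{eq:mean}
\lambda=1-8\pi r^2(\bar\rho-\rho).
\end{equation}
We use this identity to relate our results to those of Ref.~\cite{Rosa}.

\subsection{Incompressible spheres with and without thin shells}

Consider a uniform interior matched to the vacuum at $r=R$, possibly through a thin shell, with $t$ normalized so that $N$ is continuous. Since $\lambda=1$, the interior potential is $V=V_R+2k(w-u_R)+(w-u_R)^2$, where $k$ is the interior limit of $\kappa\sqrt V$ at the surface. For $b<b_c$, Eq.~\eqref{eq:sweep} gives
\begin{equation}\label{eq:uniform}
\Phi(b)=\pi+2\psi(b;R)-2\arctan\frac{k}{\sqrt{E-V_R}} .
\end{equation}
The deflection without a shell was derived previously, see, e.g., Ref.~\cite{Interior}.

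In this family $N\propto A-h$ for a constant $A$, and the center is regular when $A>1$. Then $\kappa=(Ah-1)/(A-h)$ lies in $[-1,1]$. The regular models with $R\leq3$ thus have parameters in the compact set $2\leq R\leq3$, $|k|\leq\sqrt{V_R}$. At each point of this set, Eq.~\eqref{eq:uniform} goes continuously from $\pi$ to infinity as $b$ goes from $0$ to $b_c$. Some outgoing branch therefore meets the disk, and $\int_0^{b_c}W(b,\Phi(b))\,b\,db>0$. By dominated convergence this integral is continuous in $(R,k)$, so it has a positive minimum.

Hence $D$ is bounded away from zero on these models, even as the Buchdahl limit or $R=2M$ is approached. The BH-like image of the singular model in Ref.~\cite{Tamm} is not the limit of the images of regular incompressible stars.

\subsection{Spheres with decreasing density}

Consider now a regular perfect-fluid star without shells, whose density is nonnegative and does not increase outwards. Equation~\eqref{eq:mean} gives $\lambda\leq1$ everywhere, including the vacuum. On the ingoing branch, let $y=dw/d\phi$ and define $\vartheta\in(0,\pi)$ by $\cot\vartheta=(dV/dw)/(2y)$. Equation~\eqref{eq:orbit} implies
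\begin{equation}
\frac{d\vartheta}{d\phi}=-\cos^2\vartheta-\lambda\sin^2\vartheta\geq-1 ,
\end{equation}
and $\vartheta\to0$ at a turning point. If $R\leq3$, then $\vartheta=\pi/2$ at $r=3$. The ray must sweep at least a further $\pi/2$ before it turns, so that for $b<b_c$
\begin{equation}\label{eq:sturm}
\Phi(b)\geq\pi+2\psi(b;3)>\pi+\frac{2b}3 .
\end{equation}
By Eq.~\eqref{eq:uniform}, the first inequality is an equality for the uniform star with $R=3$, the model $S_{33}$ of Ref.~\cite{Rosa}.

The function $\Phi$ starts from $\pi$ at $b=0$. It is continuous up to the smallest impact parameter of a LR, where it diverges. Equation~\eqref{eq:sturm} then shows that it passes through $3\pi/2$ no later than it does for $S_{33}$, and before $b=3\pi M/4\simeq0.45\,b_c$. For a face-on disk with $r_{\rm out}=\infty$, an inner secondary image appears there.

Among these stars, $S_{33}$ therefore has the largest strictly dark central disk. A density gradient cannot remove the inner image or push it outwards. The stars of Sec.~\ref{sec:critical} work in the opposite way, by pushing it so far inwards that it carries almost no flux.

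\end{document}
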